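\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\sL}{\mathscr L}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title[MRD codes with maximum idealisers: a short proof]{A short proof of the classification of MRD codes with maximum idealisers for $n\le 9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The idealisers of a linear maximum rank-distance (MRD) code in $\F_q^{n\times n}$ are called maximum when both are isomorphic to $\F_{q^n}$. Csajb\'ok, Marino, Polverino and Zhou classified the codes with this property for $n\le 9$. Besides the generalized Gabidulin codes, there are examples exactly when $n=7$ and $q$ is odd, or $n=8$ and $q\equiv1\pmod 3$. We give a short, self-contained proof of this classification. A count of residue classes leaves three cases, and each is decided by one explicit product in a skew polynomial ring.
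\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $q$ be a prime power and $n\ge2$. The \emph{rank distance} between $A,B\in\F_q^{n\times n}$ is $\mathrm{rank}(A-B)$. A \emph{code} will mean a non-zero $\F_q$-subspace $\cC$ of $\F_q^{n\times n}$, and its \emph{minimum distance} $d$ is the least rank of a non-zero element. Delsarte \cite{Del} proved that
\[\#\cC\le q^{n(n-d+1)},\]
and the codes attaining this bound are the \emph{maximum rank-distance} (MRD) codes. The classical examples are the generalized Gabidulin codes \cite{Del,Gab,KG}.

We call $\cC$ \emph{equivalent} to each of the codes
\[\{AM^\rho B\colon M\in\cC\},\qquad A,B\in\GL_n(\F_q),\quad\rho\in\Aut(\F_q).\]
Transposing all the matrices of $\cC$ gives the \emph{adjoint code} $\cC^\top$. The orthogonal complement of $\cC$ for the form $\mathrm{trace}(MN^T)$ is the \emph{Delsarte dual} $\cC^\perp$. The \emph{left} and \emph{right idealisers} \cite{LN} are the algebras
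\[L(\cC)=\{M\in\F_q^{n\times n}\colon M\cC\subseteq\cC\},\qquad
R(\cC)=\{M\in\F_q^{n\times n}\colon \cC M\subseteq\cC\}.\]
For an MRD code with $d>1$ they are fields with at most $q^n$ elements \cite{LTZ}. We therefore say that $\cC$ has \emph{maximum idealisers} if $L(\cC)\cong R(\cC)\cong\F_{q^n}$.

Our aim is a new proof of the main theorem of Csajb\'ok, Marino, Polverino and Zhou \cite[Theorem 1.1]{CMPZ}, together with its converse, which is also due to them. In the statement, matrices are written as $q$-polynomials and $\langle\,\cdot\,\rangle$ is the span over $\F_{q^n}$.

\begin{theorem}\label{thm:main}
Let $2\le n\le9$ and let $\cC\subseteq\F_q^{n\times n}$ be an $\F_q$-linear MRD code with maximum idealisers. Then either $\cC$ is equivalent to a generalized Gabidulin code, or one of the following holds.
\begin{itemize}
\item $n=7$, $q$ is odd, and $\cC$ or $\cC^\top$ is equivalent to one of
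\[\cC_7:=\langle X,X^q,X^{q^3}\rangle,\qquad
\cC_7':=\langle X,X^{q^3},X^{q^5},X^{q^6}\rangle.\]
\item $n=8$, $q\equiv1\pmod3$, and $\cC$ or $\cC^\top$ is equivalent to one of
\[\cC_8:=\langle X,X^q,X^{q^3}\rangle,\qquad
\cC_8':=\langle X,X^{q^2},X^{q^3},X^{q^4},X^{q^5}\rangle.\]
\end{itemize}
Conversely, under these conditions on $q$ the four codes are MRD codes with maximum idealisers. Moreover, $\cC_n'$ is equivalent to $\cC_n^\perp$ for $n=7,8$.
\end{theorem}

The earlier work on this theorem is of two types.
\begin{enumerate}
\item The proof in \cite{CMPZ} reduces to codes spanned by monomials and isolates three cases. For $n=7,8$ it combines ranks of Dickson matrices with point configurations in a projective plane. For $n=9$ it computes sixteen determinants of order six and uses a theorem of Moisio \cite{Moi} on elements of given trace and norm.
\item Trinomials with maximum kernel have been studied in arbitrary degree, through recursions for products of companion matrices. The results of McGuire and Mueller \cite{MM} cover $\cC_7$, and those of Santonastaso and Zullo \cite{SZ} cover $\cC_7$ and $\cC_8$.
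\end{enumerate}
We know of no other proof of the whole classification. Asymptotic results for large $n$ are due to Bartoli and Zhou \cite{BZ}. The separate theorem of \cite{CMPZ} that $\langle X,X^q,X^{q^3}\rangle$ is not MRD for any $n\ge9$ is not needed for Theorem \ref{thm:main}, and we do not reprove it.

We keep the outline of \cite{CMPZ} and replace the arguments. The reduction to monomials becomes a remark on eigenvectors, and one lemma on residue classes makes the enumeration short enough to give in full. The three remaining cases all ask whether $z^n-1$ has a skew polynomial factor of a given shape. For $n=7,8$, long division gives three equations. This division is a small instance of the kind of recursion used in \cite{MM,SZ}; what we add is a direct elimination of a few lines. For $n=9$, the idea of using a coefficient in $\F_{q^3}$ of prescribed trace and norm comes from \cite{CMPZ}. Here a factorization of $z^6+z^3+1$ replaces the determinants, and the pigeonhole principle replaces Moisio's theorem.

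Section \ref{sec:pre} proves the general lemmas, and Section \ref{sec:class} applies them to $n\le 9$.

\section{Linearized polynomials and skew polynomials}\label{sec:pre}

Let $\sL$ be the algebra of $\F_q$-linear maps $\F_{q^n}\to\F_{q^n}$. It is a vector space over $\F_{q^n}$ with basis $X^{q^i}$, $i\in\Z_n$. Choosing an $\F_q$-basis of the domain and one of the codomain identifies $\sL$ with $\F_q^{n\times n}$, and different choices lead to equivalent codes. Kernel dimensions are always taken over $\F_q$, and $\Tr$ is the trace from $\F_{q^n}$ to $\F_q$.

For $T\subseteq\Z_n$ put $T^c:=\Z_n\setminus T$ and
\[\cC_T:=\langle X^{q^t}\colon t\in T\rangle.\]
If $|T|=k\ge1$, then $\#\cC_T=q^{nk}$. So $\cC_T$ is MRD precisely when all its non-zero elements have kernel of dimension less than $k$.

The adjoint of $aX^{q^i}$ for the form $\Tr(xy)$ is $(aX)^{q^{n-i}}$. The Delsarte dual corresponds to the form $\Tr(\sum_i a_ib_i)$ on coefficient vectors; see \cite{She}. Also $\cC_{T+r}=X^{q^r}\circ\cC_T$. Writing $\sim$ for equivalence, we thus have
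\begin{equation}\label{eq:sym}
\cC_{T+r}\sim\cC_T,\qquad \cC_T^\top\sim\cC_{-T},\qquad \cC_T^\perp\sim\cC_{T^c}.
\end{equation}

The \emph{generalized Gabidulin code} $\cG_{k,s}$ is $\cC_T$ for $T=\{0,s,\dots,(k-1)s\}$, where $\gcd(s,n)=1$. We call any translate of such a set a \emph{progression}. For $k<n$, the complement of a progression is again a progression.

\subsection{Codes with maximum idealisers}
The following is the part of \cite[Theorem 2.2]{CMPZ} that we need, with a converse.

\begin{lemma}\label{le:monomial}
A code with maximum idealisers is equivalent to some $\cC_T$ with $0<|T|<n$. Conversely, if $\gcd(|T|,n)=1$, then both idealisers of $\cC_T$ equal $K:=\{aX\colon a\in\F_{q^n}\}$.
\end{lemma}
\begin{proof}
We first claim that an $\F_q$-subspace $V$ of $\sL$ closed under composition with $K$ on both sides has the form $\cC_T$. Let $\F_{q^n}=\F_q(\theta)$. Then $V$ is an $\F_{q^n}$-subspace invariant under the $\F_{q^n}$-linear operator $f(X)\mapsto f(\theta X)$. The basis vectors $X^{q^i}$ are eigenvectors of this operator, with distinct eigenvalues $\theta^{q^i}$. Hence $V$ is spanned by some of them.

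Let $\cC$ have maximum idealisers. Each idealiser is a field of order $q^n$ containing the scalar matrices, and $\F_q^n$ is a one-dimensional space over it. So we can identify the codomain $\F_q^n$ with $\F_{q^n}$ in such a way that $L(\cC)$ becomes $K$, and the domain in such a way that $R(\cC)$ becomes $K$. By the claim, $\cC$ becomes some $\cC_T$. Here $T\neq\Z_n$, as $\sL$ is not a field.

Conversely, an idealiser of $\cC_T$ is an algebra containing $K$, so it equals some $\cC_S$ by the claim. Every $s\in S$ satisfies $T+s=T$. The order of $s$ therefore divides both $|T|$ and $n$, and $S=\{0\}$.
\end{proof}

\subsection{Links with Moore matrices}
Let $|T|=k$ with $0<k<n$. For $u=(u_1,\dots,u_k)\in\F_{q^n}^k$ consider the $k\times k$ matrix
\[M_T(u):=\bigl(u_i^{q^t}\bigr)_{1\le i\le k,\ t\in T}.\]
A linear relation among its columns is the same as an element of $\cC_T$ vanishing at $u_1,\dots,u_k$. Hence, as observed in \cite{CMPZ}, \emph{$\cC_T$ is MRD if and only if $M_T(u)$ is non-singular whenever $u_1,\dots,u_k$ are $\F_q$-independent.}

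We draw two consequences. The first is a case of Delsarte's duality theorem \cite{Del}.

\begin{lemma}\label{le:dual}
If $\cC_T$ is MRD, then so is $\cC_{T^c}$.
\end{lemma}
\begin{proof}
Suppose that a non-zero $g\in\cC_{T^c}$ vanishes on an $\F_q$-subspace of dimension $n-k$. This subspace is defined by $k$ equations $\Tr(u_ix)=0$ with $\F_q$-independent $u_i$. So $g(x)=\sum_i v_i\Tr(u_ix)$ for some $v_i\in\F_{q^n}$, not all zero. The coefficient of $X^{q^t}$ in $g$ is $\sum_iv_iu_i^{q^t}$, and it vanishes for $t\in T$. Thus the rows of $M_T(u)$ are dependent, a contradiction.
\end{proof}

The second extends the conditions in \cite[Proposition 3.1]{CMPZ} and \cite[Proposition 2.16]{NPZZ}.

\begin{lemma}\label{le:classes}
If $\cC_T$ is MRD and $e$ divides $n$, then $T$ meets at least $\min\{k,e\}$ residue classes modulo $e$.
\end{lemma}
\begin{proof}
Put $m=\min\{k,e\}$ and choose $\F_q$-independent $u_1,\dots,u_k$ with $u_1,\dots,u_m\in\F_{q^e}$. The first $m$ rows of $M_T(u)$ form a matrix of rank $m$, which has at least $m$ different columns. Its column indexed by $t$ depends only on $t$ modulo $e$.
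\end{proof}

\subsection{Links with skew polynomials}
Let $\gcd(s,n)=1$ and let $\sigma$ be the automorphism $x\mapsto x^{q^s}$ of $\F_{q^n}$, whose fixed field is $\F_q$. Ore's ring $\F_{q^n}[z;\sigma]$ \cite{Ore} consists of the polynomials $f=\sum f_iz^i$, multiplied by the rule $za=a^\sigma z$. Degrees add under multiplication. If $f\neq0$, long division writes any polynomial as $hf+r$ with $\deg r<\deg f$.

We let $f$ act on $\F_{q^n}$ by $f(x)=\sum f_ix^{\sigma^i}$. Products then act as compositions, and $z^n-1$ acts as zero. The next lemma is standard; see \cite{GQ,WL}.

\begin{lemma}\label{le:factor}
If $f\neq0$, then $\dim\ker f\le\deg f$. Equality holds if and only if $hf=z^n-1$ for some $h\in\F_{q^n}[z;\sigma]$.
\end{lemma}
\begin{proof}
Suppose that $f(u)=0$ with $u\neq0$. The polynomial $\ell=z-u^\sigma/u$ has kernel $u\F_q$. Dividing $f$ by $\ell$ leaves a constant remainder, which kills $u$ and so is zero. Thus $f=g\ell$ and $\dim\ker f\le\dim\ker g+1$. The inequality follows by induction on the degree.

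Now write $z^n-1=hf+r$ with $\deg r<\deg f$, so that $r$ vanishes on $\ker f$. If $\dim\ker f=\deg f$, the inequality forces $r=0$. If $r=0$, then
\[n\le\dim\ker h+\dim\ker f\le\deg h+\deg f=n,\]
and so $\dim\ker f=\deg f$.
\end{proof}

\section{Classification and constructions}\label{sec:class}

We begin by listing the sets allowed by Lemma \ref{le:classes}.

\begin{proposition}\label{prop:list}
Let $n\le9$ and $1\le k=|T|\le n/2$. If $\cC_T$ is MRD, then $T$ is a progression or a translate of one of the following sets:
\begin{enumerate}
\item $\pm\{0,1,3\}$, where $n\in\{7,8\}$;
\item $\{0,s,2s,4s\}$, where $n=9$ and $\gcd(s,9)=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The case $k=1$ is trivial. If $k\ge2$ and $T$ is a translate of $\{0,s,\dots,(k-1)s\}$, then $T$ lies in one class modulo $\gcd(s,n)$. By Lemma \ref{le:classes} this gcd is $1$, so $T$ is a progression. This settles $k=2$.

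Let $k=3$. The points of $T$ cut the cycle $\Z_n$ into three arcs. If two arcs have the same length $s$, then $T$ is a translate of $\{0,s,2s\}$ and we are done. Otherwise the lengths form one of the partitions
\begin{gather*}
6=1+2+3,\qquad 7=1+2+4,\qquad 8=1+2+5=1+3+4,\\
9=1+2+6=1+3+5=2+3+4.
\end{gather*}
By Lemma \ref{le:classes}, the points of $T$ are distinct modulo every divisor $e\ge3$ of $n$, so no length is a multiple of such an $e$. Only $1+2+4$ and $1+2+5$ remain, and their two cyclic orders give (1).

Let $k=4$ and $n=8$. Then $T$ has one element in each class modulo $4$. There are $16$ sets with this property. The translates of the progressions $\{0,1,2,3\}$ and $\{0,3,6,1\}$ are $16$ different such sets, so $T$ is one of them.

Let $k=4$ and $n=9$. Then $T$ meets every class modulo $3$. After a translation, $T=\{3,6,a,b\}$ with units $a,b\in\Z_9$ satisfying $b\equiv-a\pmod3$. Hence $b/a$ is one of $-1$, $2$ and $5=2^{-1}$. Note that multiplication by a unit preserves $\{3,6\}$. If $b=-a$, then $T=a\{-3,-1,1,3\}$ is a progression. Otherwise, interchanging $a$ and $b$ if necessary, we have $a=2s$ and $b=4s$ for a unit $s$. Then $T=s\{2,3,4,6\}=2s+\{0,s,2s,4s\}$.
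\end{proof}

For case (1), take $\sigma\colon x\mapsto x^q$. By Lemma \ref{le:factor}, the code $\cC_{\{0,1,3\}}$ fails to be MRD exactly when
\[h\cdot(z^3-az-b)=z^n-1\]
for some $a,b\in\F_{q^n}$ and some $h=\sum h_jz^j$. Write $a_j:=a^{q^j}$ and $b_j:=b^{q^j}$ for $j\in\Z_n$. The coefficient of $z^j$ on the left is $h_{j-3}-a_{j-1}h_{j-1}-b_jh_j$. Comparing the coefficients of $z^n,\dots,z^3$ determines $h$, and the last three coefficients give the conditions
\begin{equation}\label{eq:system}
a_1h_1+b_2h_2=0,\qquad a_0h_0+b_1h_1=0,\qquad b_0h_0=1.
\end{equation}
So the code is MRD if and only if \eqref{eq:system} has no solution $(a,b)$. Raising a relation among the $a_j$ and $b_j$ to the power $q^i$ adds $i$ to all indices. We call this \emph{shifting} by $i$.

\subsection{The $n=7$ case}

\begin{proposition}\label{prop:7}
The code $\cC_7$ is MRD if and only if $q$ is odd.
\end{proposition}
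\begin{proof}
Here $h=z^4+a_4z^2+b_4z+a_2a_4$, and \eqref{eq:system} reads
\[a_1b_4+a_4b_2=0,\qquad a_0a_2a_4+b_1b_4=0,\qquad a_2a_4b_0=1.\]
For even $q$, a solution is $a=b=1$. Conversely, given a solution, shift the last equation by $4$ and by $2$ to get $a_6a_1b_4=a_4a_6b_2=1$. The first equation multiplied by $a_6$ now says $2=0$.
\end{proof}

\subsection{The $n=8$ case}

\begin{proposition}\label{prop:8}
The code $\cC_8$ is MRD if and only if $q\equiv1\pmod3$.
\end{proposition}
\begin{proof}
Here $h=z^5+a_5z^3+b_5z^2+a_3a_5z+h_0$ with $h_0=a_2b_5+a_5b_3$, and \eqref{eq:system} reads
\[a_1a_3a_5+b_2b_5=0,\qquad a_0h_0+a_3a_5b_1=0,\qquad b_0h_0=1.\]
If $q\not\equiv1\pmod3$, a root $\omega\in\F_{q^2}$ of $X^2+X+1$ satisfies $\omega^q=\omega^2$. Then $a=-\omega$, $b=1$ is a solution, since $h_0=-\omega-\omega^2=1$ and $\omega^3=1$.

Conversely, take a solution and put $A=a_1a_3a_5a_7$, so that $A^q=a_0a_2a_4a_6$. Shifting the first equation by $3$, $6$, $1$ and $4$ gives
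\[b_5b_0=-a_4a_6a_0,\quad b_0b_3=-a_7a_1a_3,\quad b_3b_6=-a_2a_4a_6,\quad b_6b_1=-a_5a_7a_1.\]
Substitute these into the third equation, and into the second multiplied by $b_0b_3b_6$:
\begin{align*}
1&=a_2(b_5b_0)+a_5(b_0b_3)=-A^q-A,\\
0&=a_0(b_3b_6)+a_3a_5(b_0b_3)(b_6b_1)=-A^q+A^2.
\end{align*}
Thus $A^q=A^2$ and $A^2+A+1=0$; in particular $A^3=1$. If $q\equiv1\pmod3$, then $A^2=A^q=A$. This gives $A=1$ and $3=0$, which is impossible for such $q$.
\end{proof}

\subsection{The $n=9$ case}

\begin{proposition}\label{prop:9}
If $n=9$ and $\gcd(s,9)=1$, then $\cC_{\{0,s,2s,4s\}}$ is not MRD.
\end{proposition}
\begin{proof}
Consider the $q$ cubics $X^3-2X^2+\lambda X-1$ with $\lambda\in\F_q$. None vanishes at $0$, and each of the $q-1$ elements of $\F_q^*$ is a root of exactly one. So one of them has no root in $\F_q$ and is irreducible. Let $c\in\F_{q^3}$ be a root of it. Take $\sigma\colon x\mapsto x^{q^s}$ and put $c_j:=c^{\sigma^j}$. Since $3\nmid s$, the roots of the cubic are $c_0,c_1,c_2$, whence
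\[c_{j+3}=c_j,\qquad c_0+c_1+c_2=2,\qquad c_0c_1c_2=1.\]
Let $g=z^2-z+c$ and $h=z^4+z^3+(1-c_1)z^2+c_2z+c_1c_2$. Multiplying out,
\[hg=z^6+(c_0+c_1+c_2-1)z^3+c_0c_1c_2=z^6+z^3+1.\]
Therefore the polynomial
\[f:=g\cdot(z^2+z+1)=z^4+cz^2+(c-1)z+c\]
satisfies
\[(z-1)hf=(z-1)(z^6+z^3+1)(z^2+z+1)=z^9-1.\]
By Lemma \ref{le:factor}, $\dim\ker f=4$. As $f$ has no term in $z^3$, it defines a non-zero element of $\cC_{\{0,s,2s,4s\}}$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
By Lemma \ref{le:monomial} we may assume that $\cC=\cC_T$ with $0<|T|<n$. Choose $S\in\{T,T^c\}$ with $|S|\le n/2$. Then $\cC_S$ is MRD by Lemma \ref{le:dual}, and Proposition \ref{prop:list} applies to $S$. Its case (2) is ruled out by \eqref{eq:sym} and Proposition \ref{prop:9}. If $S$ is a progression, then so is $T$, and $\cC$ is equivalent to a generalized Gabidulin code.

There remains case (1). Passing to $\cC^\top$ if necessary, we may assume by \eqref{eq:sym} that $S$ is a translate of $\{0,1,3\}$. Propositions \ref{prop:7} and \ref{prop:8} give the conditions on $q$. The set $T$ is a translate of $\{0,1,3\}$ or of its complement, and this complement is
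\[\{0,3,5,6\}-1\ \text{ in }\Z_7,\qquad \{0,2,3,4,5\}+2\ \text{ in }\Z_8.\]
Hence $\cC\sim\cC_n$ or $\cC\sim\cC_n'$. By \eqref{eq:sym}, the same description of the complement shows that $\cC_n'\sim\cC_n^\perp$.

Conversely, under the stated conditions the four codes are MRD by Propositions \ref{prop:7} and \ref{prop:8} and Lemma \ref{le:dual}. Their dimensions over $\F_{q^n}$ are prime to $n$, so their idealisers are maximum by Lemma \ref{le:monomial}.\qed

\begin{remark}
As shown in \cite{CMPZ}, none of the four codes is equivalent to a generalized Gabidulin code. This can also be seen from Lemma \ref{le:monomial}. Let $\cC_T$ be one of them, and suppose that $\cC_{T'}=\varphi\circ\cC_T\circ\psi$ with $\F_q$-semilinear bijections $\varphi,\psi$. All idealisers of both codes equal $K$, so $\varphi$ and $\psi$ normalise $K$. Each is therefore a scalar multiple of an automorphism of $\F_{q^n}$, and $T'$ is a translate of $T$. But $\{0,1,3\}$ cuts $\Z_7$ and $\Z_8$ into arcs of three different lengths, so neither it nor its complement is a progression.
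\end{remark}

\end{document}
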